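\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\mm}{\mathfrak m}
\newcommand{\R}{\mathbb R}
\newcommand{\RCD}{\mathrm{RCD}}
\newcommand{\DD}{\mathcal D}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Lip}{Lip}

\begin{document}
\title{Multi-marginal optimal transport under a lower Ricci curvature bound}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the multi-marginal transport problem on an $\RCD(K,N)$ space whose cost is the sum of the $p$-th powers of the distances from several points to their barycenter. If $p\ge 2-1/N$ and the first marginal gives no mass to sets of codimension one, we prove that the optimal measure is unique and induced by a map. For $p=2$ this removes absolute continuity from the theorems of Kim--Pass and Han--Liu--Zhu. If all the marginals satisfy the condition, every $p>1$ is allowed. In contrast with the Euclidean case, one regular marginal does not suffice for all $p>1$: for each $p<2$ we construct a finite dimensional $\RCD$ space and four marginals, the first absolutely continuous, for which there is no Monge solution.
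\end{abstract}

\section{Introduction}
Let $\mu_1,\dots,\mu_m$ be Borel probability measures on a metric space $(X,d)$, and let $c:X^m\to\R$ be a cost function. Monge's multi-marginal problem asks for maps $F_2,\dots,F_m$ with $(F_i)_\#\mu_1=\mu_i$ which minimize
\begin{equation}\tag{\textbf{M}}\label{M}
\int_X c(x_1,F_2(x_1),\dots,F_m(x_1))\,d\mu_1(x_1).
\end{equation}
Its Kantorovich relaxation is to minimize
\begin{equation}\tag{\textbf{K}}\label{K}
\int_{X^m}c\,d\gamma
\end{equation}
over the probability measures $\gamma$ on $X^m$ with marginals $\mu_1,\dots,\mu_m$. We are concerned with the cost
\begin{equation}\label{cost}
c(x_1,\dots,x_m)=\inf_{y\in X}\sum_{i=1}^m\frac1p\,d^p(x_i,y),\qquad 1<p<\infty .
\end{equation}
A minimizing $y$ is called a barycenter of $(x_1,\dots,x_m)$.

Most of what is known concerns $p=2$. For two marginals, the uniqueness and Monge structure of the solution are due to Brenier \cite{Br} in $\R^n$ and to McCann \cite{Mc} on Riemannian manifolds. Gigli, Rajala and Sturm \cite{GRS} extended them to $\RCD(K,N)$ spaces, the metric measure spaces $(X,d,\mm)$ of Riemannian type with Ricci curvature at least $K$ and dimension at most $N$. For several marginals, the Euclidean result is due to Gangbo and \'Swi\c{e}ch \cite{GS}. Kim and Pass \cite{KP} proved it on compact manifolds, Jiang \cite{Ji} on Alexandrov spaces, and Han, Liu and Zhu \cite{HLZ} on $\RCD(K,N)$ spaces. These last three theorems assume that $\mu_1$ is absolutely continuous. Sub-Riemannian versions, under further hypotheses, appear in \cite{PPV,Lin}.

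Other exponents have been treated on smooth spaces. The last section of \cite{KP} covers $p\ge2$ on compact manifolds. In $\R^n$, Brizzi, Friesecke and Ried \cite{BFR} treat all $p>1$, requiring every marginal to be absolutely continuous when $p<2$, and Brizzi and Portinale \cite{BP} show that one such marginal is enough.

We weaken the hypothesis on $\mu_1$ and enlarge the range of exponents, both in the generality of \cite{HLZ}. Call a Borel set $E\subset X$ \emph{small} if its Hausdorff measure of codimension one is finite:
\[
\lim_{\delta\to0}\ \inf\Big\{\sum_j\frac{\mm(B_{r_j}(z_j))}{r_j}\ :\ E\subset\bigcup_jB_{r_j}(z_j),\ r_j\le\delta\Big\}<\infty .
\]
On a compact $n$-manifold this means $\mathcal H^{n-1}(E)<\infty$. Small sets are $\mm$-null, so absolutely continuous measures do not charge them. Neither do many singular measures. Our main result is as follows.

\begin{theorem}\label{main}
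Let $(X,d,\mm)$ be an $\RCD(K,N)$ space with $2\le N<\infty$, and let $\mu_1,\dots,\mu_m$ have finite $p$-th moments. Assume that either
\begin{enumerate}
\item[(a)] $p\ge2-\frac1N$, and $\mu_1$ does not charge small sets; or
\item[(b)] $p>1$, and none of the $\mu_i$ charges small sets.
\end{enumerate}
Then \eqref{K} with cost \eqref{cost} has exactly one solution. It is induced by a map $(F_2,\dots,F_m)$ of the first variable, and this map is the unique solution of \eqref{M}.
\end{theorem}

The familiar example of a segment in the plane, transported to two parallel segments, shows that small sets have to be excluded. In view of the Euclidean results, one would expect (a) to hold for every $p>1$. This is false, even for absolutely continuous $\mu_1$.

\begin{theorem}\label{counter}
Let $1<p<2$ and $m\ge4$. There are an $\RCD(K,N)$ space with $N<\infty$, bi-Lipschitz to a Euclidean space, and compactly supported marginals on it, with $\mu_1\le C\mm$, such that \eqref{M} has no solution and \eqref{K} has infinitely many.
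\end{theorem}

Thus one absolutely continuous marginal suffices on all finite dimensional $\RCD$ spaces, for all $m$, if and only if $p\ge2$. In each fixed dimension the critical exponent is strictly less than $2$, and it tends to $2$ as $N\to\infty$. We do not determine its exact value, and our example does not cover three marginals.

The proofs in \cite{HLZ,BFR} follow Agueh and Carlier \cite{AC} in showing that the Wasserstein barycenter is absolutely continuous, which need not be true under our hypotheses. We return to the scheme of \cite{KP}: the point $x_1$ determines $y$, and $y$ determines the whole tuple. On a manifold both steps rest on the exponential map. Here the first comes from a volume estimate for the set where two potentials nearly agree. For the second, the main difficulty occurs when $p<2$ and $y$ is one of the $x_j$, since $d^p(x_j,\cdot)$ then has unbounded Laplacian. (The same configurations are the obstacle in \cite{BFR,Lin}.) Roughly speaking, two tuples with the same barycenter would give two geodesics from $y$ which are tangent to an order depending on $p$, and we bound the possible order in terms of $N$. That geodesics can behave irregularly at their endpoints under a lower Ricci bound is known from examples of Colding and Naber \cite{CN}.

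Section 2 collects the background. Section 3 contains the lemmas leading to Theorem \ref{main}, which is proved in Section 4. Section 5 describes the optimal maps in terms of the Wasserstein barycenter, and Section 6 is devoted to Theorem \ref{counter}.

\section{Duality and curvature}
In Sections 2--5, $(X,d,\mm)$ is an $\RCD(K,N)$ space with $\spt\mm=X$, $N\ge2$ and, without loss of generality, $K\le0$. We write $d_a=d(a,\cdot)$.

Since $X$ is proper, $c$ is continuous, \eqref{K} has a solution, and barycenters can be selected in a Borel way. Following the idea of Carlier and Ekeland \cite{CE}, we keep $y$ as a variable and minimize
\begin{equation}\tag{\textbf{L}}\label{L}
\int_{X^m\times X}\sum_i\frac1p\,d^p(x_i,y)\,d\hat\gamma(x,y)
\end{equation}
over the measures whose first $m$ marginals are the $\mu_i$. A solution of \eqref{L} projects to a solution of \eqref{K}, and every solution of \eqref{K} arises in this way. At each point $(x,y)$ of its support, $y$ is a barycenter of $x$. By the gluing lemma, its $(x_i,y)$-marginal is an optimal plan for the cost $d^p/p$. We therefore need only two-marginal duality \cite[Theorem 5.10]{Vi}.

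\begin{theorem}\label{dual}
Let $\pi$ be an optimal plan of finite cost for a continuous cost $b\ge0$ on a product of Polish spaces. Then $\spt\pi$ is $b$-cyclically monotone, and there is a function $\phi$ with values in $[-\infty,\infty)$ such that $\pi$-almost every $(z,x)$ satisfies
\begin{equation}\label{partner}
\phi(z)>-\infty,\qquad \phi(z')-\phi(z)\le b(z',x)-b(z,x)\quad\text{for all }z'.
\end{equation}
\end{theorem}

When \eqref{partner} holds with $b=d^p/p$, we call $x$ a \emph{partner} of $z$. We use the following known properties of $X$.

\medskip\noindent
(R1) $X$ is geodesic, and the volume of balls grows at most exponentially. On bounded sets $\mm$ is doubling and $\mm(B_r)\ge cr^N$ for $r\le1$ \cite{St}. Geodesics do not branch \cite{De}. In particular, two minimizing geodesics of equal length which start at the same point and share an interior point have the same endpoint.

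\smallskip\noindent
(R2) For locally Lipschitz functions, $\nabla f\cdot\nabla g$ is defined almost everywhere. It is symmetric and bilinear and obeys the chain and product rules \cite{Gi}, and $|\nabla f|$ is almost everywhere the pointwise Lipschitz constant \cite{Ch}. We write $\Delta f\le h$ if $-\int\nabla f\cdot\nabla g\,d\mm\le\int hg\,d\mm$ for all compactly supported Lipschitz $g\ge0$. By the chain rule, if $\Lambda\ge0$ and $\Delta f\le\Lambda$ near $\{f\le a\}$, then $\Delta\min(f,a)\le\Lambda$ on $X$. If $h$ and $|\nabla f|$ grow polynomially, a cutoff argument allows test functions for which $g$ and $|\nabla g|$ have Gaussian decay.

\smallskip\noindent
(R3) For $v:X\to\R\cup\{+\infty\}$ bounded below and not identically $+\infty$, put $Q_tv(z)=\inf_a[v(a)+d^2(z,a)/2t]$. This function is locally Lipschitz on $(0,\infty)\times X$. With $k_0=\sqrt{N|K|}$, we have by \cite{AGS,Gi}
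\[
\partial_tQ_tv+\tfrac12|\nabla Q_tv|^2=0\quad\text{a.e.},\qquad \Delta Q_tv\le \frac Nt+k_0|\nabla Q_tv| .
\]
This applies in particular to $d_a^2/2t$.

\smallskip\noindent
(R4) The heat semigroup $P_s$ is given by probability kernels $\mathsf p_s(z)$, and $W_2(\mathsf p_s(z),\mathsf p_s(z'))\le e^{|K|s}d(z,z')$ \cite{AGMR}. For bounded Borel $g$ we have, by \cite{DM},
\begin{equation}\label{smooth}
\Lip(P_sg)\le \frac{e^{|K|s}}{\sqrt{\pi s}}\,\|g\|_\infty .
\end{equation}
If $f$ is Lipschitz and constant outside a compact set, and $\Lambda\ge0$, then $\Delta f\le\Lambda$ if and only if $P_sf\le f+\Lambda s$ for all $s>0$. This follows by differentiating $\int gP_sf\,d\mm$ in $s$.

\section{Properties of the cost function and consequences of optimality}
The first lemma reduces local questions about $d^p$, away from the diagonal, to questions about $d^2$.

\begin{lemma}\label{flat}
Given $R\ge1$, the following holds for all small $\tau>0$. Let $1/R\le d(z,x)\le R$, and let $x'$ lie on a minimizing geodesic from $z$ to $x$, with $d(z,x')=\tau d(z,x)^{p-1}$. Then
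\[
\frac1p\big(d^p(z',x)-d^p(z,x)\big)\le\frac1{2\tau}\big(d^2(z',x')-d^2(z,x')\big)\qquad\text{for all }z'\in B_R(z).
\]
Moreover, $z$ and $x'$ determine $x$.
\end{lemma}

\begin{proof}
Put $L=d(z,x)$ and $h=d(z',x')-d(z,x')$. For small $\tau$ we have $d(z,x')\le L/2$, so $-L/2\le h\le R$, and the second derivative of $t^p/p$ is at most $1/\tau$ on $[1/2R,2R]$. Since $d(z',x)\le L+h$, the left side is at most $L^{p-1}h+h^2/2\tau$, which is the right side. The distance $d(z,x')$ determines $L$, so the last claim follows from (R1).
\end{proof}

We next show that $x_1$ determines the barycenter. We will recognize small sets as follows. Suppose that $w$ is Lipschitz on an open set $U$ and
\begin{equation}\label{level}
\int_U\eta(w)\,d\mm\le C\int_\R\eta\qquad\text{for all nonnegative }\eta\in C^1_c(\R).
\end{equation}
Then every compact $E\subset U\cap\{w=0\}$ is small. Indeed, the $r$-neighborhood of $E$ has measure $O(r)$, and one concludes with a maximal $r$-separated subset of $E$ and the doubling property.

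\begin{lemma}\label{bisector}
Let $v:X\to\R$ be continuous. For nonempty compact $S$, put $\phi_S=\min_{a\in S}[v(a)+\frac12d_a^2]$. If $S_1\cap S_2=\emptyset$, then every compact subset of $\{\phi_{S_1}=\phi_{S_2}\}$ is small.
\end{lemma}

\begin{proof}
We may assume $v\ge0$ on $S_1\cup S_2$. Let $v_j$ equal $v$ on $S_j$ and $+\infty$ elsewhere. For $0<t\le1$ put
\[
\phi^j=Q_tv_j,\qquad w=\phi^1-\phi^2,\qquad \sigma=\tfrac12(\phi^1+\phi^2).
\]
Fix $o\in X$. As the $S_j$ are compact and disjoint, $|\nabla\phi^j|\le C(1+d_o)/t$ and $\sigma\ge c(1+d_o^2)/t$. Hence
\begin{equation}\label{decay}
\int(1+d_o^2)e^{-\sigma}\,d\mm=O(t^k)\qquad\text{for every }k .
\end{equation}
By (R3),
\[
\partial_tw=-\nabla\sigma\cdot\nabla w,\qquad
\partial_t\sigma=-\tfrac12|\nabla\sigma|^2-\tfrac18|\nabla w|^2,\qquad
\Delta\sigma\le\tfrac Nt+k_0|\nabla\sigma|+\tfrac{k_0}2|\nabla w| .
\]
Let $\eta$ be as in \eqref{level}, with $\int\eta=1$. Put $g=\eta(w)e^{-\sigma}$ and $I(t)=\int g\,d\mm$. Then for almost every $t$,
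\[
I'=-\int\nabla\sigma\cdot\nabla g+\int g\Big(\frac18|\nabla w|^2-\frac12|\nabla\sigma|^2\Big)
\le\Big(\frac Nt+k_0^2\Big)I+\frac14\int g|\nabla w|^2 .
\]
Let $\Theta(s)=\int_{-\infty}^s\eta$, $g_1=(1-\Theta(w))e^{-\sigma}$ and $g_2=\Theta(w)e^{-\sigma}$. Both $g_j$ lie between $0$ and $e^{-\sigma}$, so (R3) and \eqref{decay} give
\[
\int g|\nabla w|^2=-\sum_{j=1}^2\int\big(\nabla g_j\cdot\nabla\phi^j+g_j\nabla\sigma\cdot\nabla\phi^j\big)\le Ct^N,
\]
with $C$ independent of $\eta$. Thus $t^{-N}e^{-k_0^2t}I(t)$ has derivative at most $C$, and by \eqref{decay} it tends to $0$ as $t\to0$. So $I(1)$ is bounded independently of $\eta$. This is \eqref{level} for $\phi_{S_1}-\phi_{S_2}$ on any bounded open set.
\end{proof}

\begin{lemma}\label{uniquey}
For any $\phi:X\to[-\infty,\infty)$, the points with more than one partner are contained in a countable union of compact small sets.
\end{lemma}

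\begin{proof}
Fix $o\in X$ and $R\ge1$. It suffices to treat the set $Z$ of points $z\in B_{R/2}(o)$ with $|\phi(z)|\le R$ that have two partners, each either equal to $z$ or at a distance in $[1/R,R]$ from $z$. Take $\tau$ from Lemma \ref{flat}, and define the continuous function $v(a)=\sup_{z\in Z}[\tau\phi(z)-\frac12d^2(z,a)]$. For $z\in Z$ we have $v(a)+\frac12d^2(z,a)\ge\tau\phi(z)$ for all $a$. By Lemma \ref{flat}, equality holds at $a=x'$ for each of the two partners $x$ that differs from $z$. So $\phi_S(z)=\tau\phi(z)$ whenever $x'\in S$. We let $S$ range over closed balls with rational radii and centers in a countable dense set.

If both partners differ from $z$, the corresponding points $x'$ are distinct. Then $\phi_{S_1}(z)=\phi_{S_2}(z)$ for two disjoint balls, and Lemma \ref{bisector} applies.

Otherwise, for some $S$, the point $z$ belongs to the set $Z_S$ of points outside $S$ which are their own partners and satisfy $\phi_S=\tau\phi$. On $Z_S$ we have $|\phi_S(z)-\phi_S(z')|\le\tau d^p(z,z')$. Also $|\nabla\phi_S|\ge\dist(\cdot,S)$. Hence each point outside $S$ is the center of a ball $B$ such that, for some $c>0$, we have $|\nabla\phi_S|\ge c$ on $B$ while the restriction of $\phi_S$ to $Z_S\cap B$ is $c/2$-Lipschitz. Let $h$ be a $c/2$-Lipschitz extension of this restriction, and let $w=\phi_S-h$. Then $w=0$ on $Z_S\cap B$, and $\nabla w\cdot\nabla\phi_S\ge c^2/2$ on $B$. Test $\Delta\phi_S\le C$ against $\chi\,(1-\Theta(w))$, where $\Theta$ is as above and $\chi$ is a cutoff supported in $B$. This gives \eqref{level} on the ball of half the radius. Countably many such balls cover $X\setminus S$.
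\end{proof}

We turn to the second step, in which the barycenter determines the tuple. The next lemma combines a Lewy--Stampacchia bound for a double obstacle problem (compare \cite{GM}) with a Landau-type interpolation inequality.

\begin{lemma}\label{between}
Let $F^1,F^2\ge0$ be locally Lipschitz and tend to $+\infty$ at infinity. Suppose that $F^1+F^2\ge2\ell\ge0$ and that $\Delta F^j\le\Lambda$ near $\{F^j\le2\ell\}$, where $\Lambda>0$. Then there is a Lipschitz function $h$ with
\[
2\ell-F^2\le h\le F^1,\qquad \Delta(-h)\le\Lambda,\qquad \Lip(h)^2\le\frac8\pi\,\Lambda\ell\,e^{|K|\ell/\Lambda}.
\]
\end{lemma}

\begin{proof}
If $\ell=0$, take $h=0$. Otherwise let $h_-=(2\ell-F^2)_+$ and $h_+=\min(F^1,2\ell)$. Then $0\le h_-\le h_+\le2\ell$, and by (R2) and (R4),
\[
P_sh_+\le h_++\Lambda s,\qquad P_sh_-\ge h_--\Lambda s .
\]
Fix $s>0$. Iterating the monotone map $g\mapsto\max(h_-,\min(P_sg,h_+))$ from $h_-$ gives an increasing sequence, whose limit $g$ is a fixed point. Where $P_sg>g$ we have $g=h_+$, and hence $P_sg\le P_sh_+\le g+\Lambda s$. Arguing in the same way where $P_sg<g$, we see that $b=(P_sg-g)/s$ satisfies $|b|\le\Lambda$.

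The function $h_s=\frac1s\int_0^sP_tg\,dt$ has $\Delta h_s=b$ and $|h_s-\ell|\le\ell$, and lies between $h_--\Lambda s$ and $h_++\Lambda s$. For every $u>0$ we have $h_s=P_uh_s-\int_0^uP_tb\,dt$, so \eqref{smooth} gives
\[
\Lip(h_s)\le e^{|K|u}\,\frac{\ell+2\Lambda u}{\sqrt{\pi u}} .
\]
Choose $u=\ell/2\Lambda$, and let $h$ be a locally uniform limit of $h_s$ along a sequence $s\to0$. The gradients converge weakly in $L^2_{\rm loc}$, so the Laplacian bound passes to the limit.
\end{proof}

The following lemma takes the place of the cut locus argument in \cite{KP}.

\begin{lemma}\label{key}
Let $G$ be a finite sum of functions $\frac12d_b^2$, let $B\ge0$, and let $y,a_1,a_2\in X$. If $y$ is a local minimum of
\[
G+\tfrac12d^2_{a_j}+B\,d_y^{\,2-1/N}
\]
for both $j=1$ and $j=2$, then $a_1=a_2$.
\end{lemma}

\begin{proof}
\emph{Step 1: the quantity to be estimated.} Let $\delta>0$ be small. Except in Step 3, constants are independent of $\delta$. By Young's inequality, $Br^{2-1/N}\le r^2/\delta+C_0\delta^{2N-1}$ for $r\ge0$. Let $C_1=1+\frac12\max_jd^2(y,a_j)$. For $0\le t\le\frac12$ put
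\[
\psi=\min\Big\{G-G(y)+\frac2\delta d_y^2+C_0\delta^{2N-1},\ C_1\Big\},\qquad
\phi^j_t=\frac{d_{a_j}^2}{2(1-t)}-\frac{d^2(y,a_j)}2,
\]
and let $\psi_t=Q_t\psi$, $\psi_0=\psi$ and $F^j_t=\psi_t+\phi^j_t$. Then $F^j_0\ge\min(d_y^2,1)$. Near $y$ this follows from the hypothesis, and elsewhere from the smallness of $\delta$. Moreover,
\begin{equation}\label{excess}
F^j_t(z)=\min_{z'}\Big[F_0^j(z')+\Big(\frac{d^2(z',z)}{2t}+\frac{d^2(z,a_j)}{2(1-t)}-\frac{d^2(z',a_j)}2\Big)\Big].
\end{equation}
The term in parentheses is nonnegative, so $F^j_t\ge0$. Define
\[
E_t=\tfrac12(F^1_t+F^2_t),\qquad \ell(t)=\min_XE_t .
\]
We have $0\le\ell(t)\le C$ and $\ell(0)\le C_0\delta^{2N-1}$.

\emph{Step 2: Laplacian bounds.} The function $\psi$ has oscillation at most $C$ and is constant outside a fixed ball. By (R2) and (R3), $\Delta\psi\le C/\delta$. A point $z'$ attaining the infimum in $Q_t\psi(z)$ satisfies $d^2(z,z')\le Ct$. Hence $|\nabla\psi_t|\le C/\sqrt t$, and $\Delta\psi_t\le N/t+C/\sqrt t$.

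For small $t$ we use that $Q_t$ preserves upper bounds on the Laplacian, as in \cite{MS}. Integrate the inequality $\psi_t(x)\le\psi(x')+d^2(x,x')/2t$ against an optimal coupling of $\mathsf p_s(z)$ and $\mathsf p_s(z')$. By (R4),
\[
P_s\psi_t(z)\le P_s\psi(z')+e^{2|K|s}\frac{d^2(z,z')}{2t}\le\psi_t(z)+\frac{Cs}\delta
\]
for $s\le1$, and hence for all $s$ by iteration. So $\Delta\psi_t\le C/\delta$. The sets $\{F^j_t\le2\ell(t)\}$ lie in a fixed open ball, and on this ball we obtain
\[
\Delta F_t^j\le\Lambda(t):=\min\Big(\frac C\delta,\frac Nt\Big)+\frac C{\sqrt t}.
\]

\emph{Step 3: a differential inequality.} We claim that $\ell$ is Lipschitz and that
\begin{equation}\label{ode}
\ell'\le\frac4\pi\,\Lambda\ell\,e^{|K|\ell/\Lambda}\qquad\text{a.e. on }(0,\tfrac12).
\end{equation}
In this step constants may depend on $\delta$. For small $\epsilon>0$ put $\ell_\epsilon(t)=-\epsilon\log\int e^{-E_t/\epsilon}d\mm$, and let $\langle\cdot\rangle$ denote the average with respect to $e^{-E_t/\epsilon}\mm$. We drop the subscript $t$. The function $E$ grows quadratically. Integrating over a ball of radius $\epsilon$ about a minimum point gives $\int e^{-(E-\ell)/\epsilon}d\mm\ge c\epsilon^N$. It follows that, uniformly in $t$ as $\epsilon\to0$,
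\begin{equation}\label{conc}
\ell_\epsilon\to\ell,\qquad \big\langle(1+d_y^2)\,1_{\{E>\ell+\epsilon^{3/4}\}}\big\rangle\to0 .
\end{equation}
In particular $\langle1+d_y^2\rangle\le C$, so $\ell_\epsilon'=\langle\partial_tE\rangle$ is uniformly bounded. By Fatou's lemma it suffices to bound $\limsup\ell'_\epsilon(t)$, along a sequence $\epsilon\to0$, by the right side of \eqref{ode}.

Testing $\Delta E\le C(1+d_y)$ against $e^{-E/\epsilon}$ gives $\langle|\nabla E|^2\rangle\le C\epsilon$. By (R3),
\[
\partial_tF^j=\tfrac12|\nabla\phi^j|^2-\tfrac12|\nabla\psi_t|^2=-\nabla\psi_t\cdot\nabla F^j+\tfrac12|\nabla F^j|^2 .
\]
Since $\nabla F^2=2\nabla E-\nabla F^1$, we conclude that
\[
\ell_\epsilon'=\tfrac12\langle|\nabla F^1|^2\rangle+O(\sqrt\epsilon).
\]
Take $h$ from Lemma \ref{between} and put $b=F^1-h$. Then $0\le b\le2(E-\ell)$ and $\Delta b\le C(1+d_y)$. With $\eta=\epsilon^{3/4}$, testing the last inequality against $e^{-b/\eta}e^{-E/\epsilon}$ yields
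\[
\frac1\eta\big\langle e^{-b/\eta}|\nabla b|^2\big\rangle\le C+\frac1\epsilon\big\langle|\nabla b||\nabla E|\big\rangle\le\frac C{\sqrt\epsilon}.
\]
On $\{E\le\ell+\eta\}$ we have $e^{-b/\eta}\ge e^{-2}$. Together with \eqref{conc}, this shows that $\langle|\nabla b|^2\rangle\to0$. Therefore $\limsup\ell_\epsilon'\le\frac12\Lip(h)^2$, which proves \eqref{ode}.

\emph{Step 4: conclusion.} Since $\ell\le C$ and $\Lambda\ge c$, \eqref{ode} gives $\ell'\le\frac4\pi(\Lambda+C)\ell$. Also $\int_0^{1/2}\Lambda\le N\log(1/\delta)+C$. Hence
\[
\ell(\tfrac12)\le C\,\delta^{\,2N-1-4N/\pi}.
\]
The exponent is positive because $N\ge2$. So there are points $z_\delta$, in a bounded set, with $F^j_{1/2}(z_\delta)\to0$ for both $j$ as $\delta\to0$. In \eqref{excess} the minimizing points $z'$ must then tend to $y$, and the term in parentheses must tend to $0$. Thus a limit point of $z_\delta$ is a midpoint of $y$ and $a_1$, and also of $y$ and $a_2$. By (R1), $a_1=a_2$.
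\end{proof}

\begin{lemma}\label{uniquex}
Let $\gamma$ solve \eqref{K}, and let $x,\bar x\in\spt\gamma$ have a common barycenter $y$. Suppose that $p\ge2-1/N$, or that no coordinate of $x$ or $\bar x$ equals $y$. Then $x=\bar x$.
\end{lemma}

\begin{proof}
We begin with the exchange argument of \cite{KP}. Fix $i$, and let $x^*,\bar x^*$ be obtained from $x,\bar x$ by exchanging their $i$-th coordinates. Regard $\gamma$ as an optimal plan between the $i$-th variable and the others. Theorem \ref{dual} gives $c(x)+c(\bar x)\le c(x^*)+c(\bar x^*)$. Using $y$ as a competitor in $c(x^*)$ and $c(\bar x^*)$ gives the reverse inequality. So $y$ is also a barycenter of $x^*$.

Apply Lemma \ref{flat} at $z=y$, with a common $\tau\le1$, to those of $x_1,\dots,x_m,\bar x_i$ which differ from $y$. For the others, let the primed point be $y$ itself. If there are any such points, then $p\ge2-1/N$, so that $d_y^p\le d_y^{2-1/N}$ near $y$. The hypothesis of Lemma \ref{key} now holds with $G=\frac12\sum_{j\ne i}d^2_{x_j'}$, $B=m$, $a_1=x_i'$ and $a_2=\bar x_i'$. Hence $x_i'=\bar x_i'$, and so $x_i=\bar x_i$.
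\end{proof}

\section{Main result}
\begin{proof}[Proof of Theorem \ref{main}]
Let $\hat\gamma$ solve \eqref{L}. Apply Theorem \ref{dual} to its $(x_1,y)$-marginal. By Lemma \ref{uniquey}, $\mu_1$-almost every $x_1$ has at most one partner. So $x_1$ determines $y$ on a set of full $\hat\gamma$-measure.

We claim that $y$ determines $x$ on a set of full $\hat\gamma$-measure. In case (a) this holds on all of $\spt\hat\gamma$, by Lemma \ref{uniquex}. In case (b), apply Theorem \ref{dual} and Lemma \ref{uniquey} to each $(y,x_i)$-marginal, with $y$ as the first variable. We obtain a countable union $\Sigma$ of small sets such that, after discarding a $\hat\gamma$-null set, every $y\notin\Sigma$ determines $x$. For each $j$,
\[
\hat\gamma(\{y\in\Sigma,\ x_j=y\})\le\mu_j(\Sigma)=0 .
\]
Once these sets are discarded as well, Lemma \ref{uniquex} shows that every $y\in\Sigma$ determines $x$. This proves the claim.

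Thus every solution of \eqref{L} is concentrated on a graph over $x_1$. By inner regularity, the graph may be taken to be that of a Borel map. The average of two solutions is a solution, so it too lies on a graph, and the two maps agree $\mu_1$-almost everywhere. Hence \eqref{L}, and therefore \eqref{K}, has exactly one solution, and it is induced by a map. It follows that \eqref{M} and \eqref{K} have the same value, and that this map is the only solution of \eqref{M}.
\end{proof}

\section{Barycenters in Wasserstein space}
A Wasserstein barycenter of $\mu_1,\dots,\mu_m$ is a minimizer of $\nu\mapsto\sum_iW_p^p(\mu_i,\nu)$. The description of the optimal maps given in \cite{AC,KP} remains valid, although $\nu$ may now be singular.

\begin{proposition}
Under the hypotheses of Theorem \ref{main}, the Wasserstein barycenter $\nu$ is unique. The optimal plan from $\nu$ to $\mu_i$ is unique and is induced by a map $G_i$. The map $G_1$ is essentially invertible, and $F_i=G_i\circ G_1^{-1}$.
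\end{proposition}

\begin{proof}
By the gluing lemma, the barycenters are exactly the $y$-marginals of solutions of \eqref{L}, and gluing any optimal plans from a barycenter to the $\mu_i$ produces such a solution. We have shown that \eqref{L} has only one solution, and that it is a graph over $y$ as well as over $x_1$. All the assertions follow.
\end{proof}

\section{Smaller powers of the distance}
We now prove Theorem \ref{counter}. The space is a conformal deformation of $\R^n$, and the barycenter lives on a Cantor set. In front of each piece of this set we place a thin ``lens''. The lenses cause two different geodesics to leave each point of the Cantor set in one prescribed direction.

In this section $\nabla$ and $\Delta$ are Euclidean. For continuous $W\ge0$, let $d_W$ be the distance of the metric $(1+W)|dx|^2$. A Lipschitz function $\Phi$ with $|\nabla\Phi|^2\le1+W$ almost everywhere is $1$-Lipschitz for $d_W$. We say that $\Phi$ \emph{calibrates} a curve if it increases along the curve at unit rate with respect to $d_W$-length. The first lemma is an instance of the time change studied in \cite{HS}.

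\begin{lemma}\label{conformal}
If $W\ge0$ is Lipschitz and compactly supported, and $\Delta W\le1$, then $(\R^n,d_W,(1+W)dx)$ is an $\RCD(K,n+1)$ space for some $K$.
\end{lemma}

\begin{proof}
For smooth $W$, write $1+W=e^{2\psi}$. The measure is $e^{-V}\mathrm{vol}$ with $V=(n-2)\psi$, and the formulas for a conformal change give
\[
\mathrm{Ric}+\mathrm{Hess}\,V-dV\otimes dV=-(\Delta\psi)\,|dx|^2-(n-1)(n-2)\,d\psi\otimes d\psi .
\]
This is bounded below in terms of $n$ and $\Lip(W)$. The general case follows by mollifying $W$, since the $\RCD(K,N)$ condition is stable under pointed measured Gromov--Hausdorff convergence \cite{Vi,GMS}.
\end{proof}

Fix $p\in(1,2)$ and an integer $\kappa\ge30$ with $2\kappa+2>p(\kappa+4)$. To a large integer $Q$ we attach the scales
\[
q=\lceil Q^{1/(20\kappa)}\rceil,\quad T=Q^{-4},\quad\theta=Q^{1-\kappa},\quad\rho=T\theta,\quad\tau=T/q,\quad r(s)=\rho\,(s/T)^\kappa,\quad\tilde\theta=r(\tau)/\tau .
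\]
Note that $q^{\kappa+3}\le Q^{1/10}$. A lens will have length about $T$ and width about $\rho$, and will increase the angle between two beams from $2\tilde\theta$ to $2\theta$. The constants $c$ and $C$, and those implicit in $O(\cdot)$, depend only on $\kappa$; it is important that they do not depend on $n$. The symbol $o(\cdot)$ refers to $Q\to\infty$ with $\kappa$ and $n$ fixed.

\begin{lemma}\label{lens}
There is $n_0=n_0(\kappa)$ such that the following holds for all large $Q$. Let $(e,f)$ and $(\bar e,\bar f)$ be orthonormal pairs in $\R^n$ with $f\perp\bar f$ and $|e-\bar e|\le\theta Q^{-1/2}$. Let $V\subset e^\perp$ be a subspace containing $f$, with $\dim V\ge n_0$. Write $x=se+v$ with $v\perp e$, and put
\begin{gather*}
P^\pm=\sqrt{1-\tilde\theta^2}\,e\pm\tilde\theta f,\qquad \bar P^\pm=\sqrt{1-\theta^2}\,\bar e\pm\theta\bar f,\qquad
\DD=\{v\in e^\perp\cap V^\perp:|v|\le\rho/q\},\\
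Z=\{|s|\le4T,\ |v|\le\sqrt q\rho\},\qquad Z^0=\{|s|\le\tau/q,\ \dist(v,\DD)\le r(\tau)/q\}.
\end{gather*}
Then there are $W\in C^{1,1}(\R^n)$, Lipschitz functions $\Phi^\pm$ and a constant $a$ such that:
\begin{enumerate}
\item[(i)] $W$ is supported in $Z\cap\{s\ge\tau\}$, and $0\le W\le C\theta^2$, $|\nabla W|\le1$, $\Delta W\le1$.
\item[(ii)] $|\nabla\Phi^\pm|^2\le1+W$. The function $\Phi^\pm-\bar P^\pm\cdot x$ is $O(\rho\theta)$ and vanishes outside $Z$.
\item[(iii)] $\Phi^\pm=a+P^\pm\cdot x$ on $Z^0$.
\item[(iv)] From each point of $Z^0$ starts a curve calibrated by $\Phi^\pm$. Its direction is always $e+O(\theta)$, and equals $P^\pm$ while $s\le\tau$. It stays in $Z$ until $s=4T$, and has direction $\bar P^\pm$ from then on.
\end{enumerate}
\end{lemma}

\begin{proof}
We write $r=r(s)$ and $\omega(s)=r^2/s^2$. Estimates involving $r$ or $\omega$ refer to $\tau\le s\le4T$. Cutoffs and transitions are rescalings of fixed smooth profiles.

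\emph{Step 1: two curves.} Define $T'$ by $r(T')=\rho/\sqrt q$, so that $\tau=o(T')$ and $T'=o(T)$. Choose smooth nondecreasing functions $u_1,u_2$ with
\begin{align*}
&u_1=\tilde\theta\ \text{ for }s\le3\tau, &&u_1=r/s\ \text{ on }[4\tau,T'], &&u_1\text{ constant for }s\ge2T',\\
&u_2=0\ \text{ for }s\le T', &&u_2=r/s\ \text{ on }[2T',T/2], &&u_2=\theta\ \text{ for }s\ge T.
\end{align*}
Let $\pi$ be the projection onto $e^\perp$, and put $u=u_1f+u_2\pi\bar f$ and $\gamma(s)=\int_0^su$. Since $f\perp\pi\bar f$,
\begin{equation}\label{curve}
|u^{(j)}|\le Cr/s^{j+1}\quad(0\le j\le3),\qquad cr\le|\gamma|\le Cr,\qquad u'\cdot\gamma\ge0 .
\end{equation}
For $s\le T'$ the vectors $u'$ and $\gamma$ are orthogonal to $\DD$, while for $s\ge T'$ the radius of $\DD$ is $o(r)$. Hence
\begin{equation}\label{disc}
u'\cdot z=o(\omega),\qquad\dist(z\pm2\gamma,\DD)=2|\gamma|+o(r)\qquad(z\in\DD).
\end{equation}
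The vectors $b^\pm=\pi\bar P^\pm\mp u(T)$ are $o(\theta)$. Put $u^\pm=\pm u+\chi b^\pm$, where $\chi$ rises from $0$ to $1$ on $[T/2,T]$. Let $\Gamma^\pm$ be the unit speed curve with $\Gamma^\pm(0)=0$ and velocity $\sqrt{1-|u^\pm|^2}\,e+u^\pm$. Its direction is $P^\pm$ up to time $3\tau$ and $\bar P^\pm$ after time $T$.

We often omit the sign. Use Fermi coordinates $x=\Gamma(\sigma)+R(\sigma)\eta$, with $\eta\in e^\perp$. Here $R$ is a parallel frame of the normal bundle, and $R(0)$ is the rotation in the plane of $e$ and $f$ that takes $e$ to $P^\pm$. We have $R\eta=\eta+O(\theta|\eta|)$. For $|\eta|\le2\sqrt q\rho$ the coordinate map has differential $\mathrm{Id}+o(1)$, so the coordinates are valid on $Z$. With $k=R^{T}\Gamma''$,
\[
|dx|^2=J^2d\sigma^2+|d\eta|^2,\qquad J=1-k(\sigma)\cdot\eta .
\]
Put $\lambda=\dist(v,\DD)/r$. Since $\theta\sqrt q\rho=o(r(\tau))$, we have on $Z$
\begin{equation}\label{fermi}
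\sigma^\pm=s+o(r(\tau)),\qquad\eta^\pm=v\mp\gamma+o(r),\qquad k^\pm\cdot\eta^\pm=\pm u'\cdot(v\mp\gamma)+o(\omega(1+\lambda)).
\end{equation}

\emph{Step 2: the functions $\Phi^\pm$.} Let $\delta=\delta(\kappa)>0$ be a small number, to be fixed in Step 3. Let $\zeta$ be a cutoff supported in $[2\tau,3T]$ and equal to $1$ on $[3\tau,2T]$, hence on $\spt k$. For $\sigma\ge-\tau$ put
\[
D=\big(\dist(\eta,\DD)-\delta r(\tau)\big)_+,\qquad \Psi=A(\sigma)+\frac{D^2}{4(\sigma+2\tau)} .
\]
The function $A$ is determined by
\[
A(3T)=\bar P\cdot\Gamma(3T),\qquad A'=\sqrt{1+H\zeta\omega}\ \text{ for }\sigma>-\tau/2,\qquad A'=\tfrac12\ \text{ for }\sigma<-\tau/2,
\]
with constants $H=H^\pm$ that we now choose. We have
\[
-A(0)=\int_0^{3T}\big(\sqrt{1+H\zeta\omega}-1\big)+\frac12\int_0^{3T}|\Gamma'-\bar P|^2 .
\]
The second term is the same for the two signs, up to $o(T\theta^2)$. The first has derivative at least $cT\theta^2$ in $H\in[2,4]$. So we can take $H^+=3$ and $H^-=3+o(1)$ with $A^+(0)=A^-(0)=:a$.

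Put $\epsilon=D^2/(4(\sigma+2\tau)^2)=o(1)$. Then $|\nabla\Psi|^2=(A'-\epsilon)^2/J^2+\epsilon$. This is at most $1$ for $\sigma\le2\tau$. For $\sigma\ge\tau$ it is at most $A'^2/J^2-\epsilon/2$, which gives
\begin{equation}\label{eik}
|\nabla\Psi^\pm|^2\le1+\zeta(\sigma)U^\pm-\frac{D^2}{200\sigma^2},\qquad\text{where}\quad
U^\pm=\frac{1+H\omega(\sigma)}{J^2}-1-\frac{D^2}{200\sigma^2}.
\end{equation}
Equality holds where $D=0$.

Let $\Omega=\{-\tau\le\sigma\le3T,\ |\eta|\le\frac12\sqrt q\rho\}\subset Z$. Since $\bar P\cdot R\eta=O(\theta|\eta|)$, on $\Omega$ we have
\[
\Psi-\bar P\cdot x\ge\frac{(|\eta|-\rho)_+^2}{16T}-C\theta(\rho+|\eta|).
\]
The right side is at least $-C\rho\theta$, and it is positive on the lateral boundary of $\Omega$. On the face $\sigma=-\tau$ we gain a further $\tau/4$, and on the face $\sigma=3T$ we have $\bar P\cdot x=A(3T)$. So $\Psi\ge\bar P\cdot x$ on $\partial\Omega$. Define $\Phi=\min(\Psi,\bar P\cdot x)$ on $\Omega$, and $\Phi=\bar P\cdot x$ elsewhere.

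In Step 3 we construct $W$ satisfying (i) and
\begin{equation}\label{goal}
|\nabla\Psi^\pm|^2\le1+W\ \text{ on }\Omega^\pm,\quad\text{with equality where }D^\pm=0\text{ and }\sigma^\pm>-\tau/2 .
\end{equation}
Granting this, $\Psi$ calibrates the curves $\eta=\text{const}$, $\sigma>-\tau/2$, on which $D=0$. Along such a curve $\Psi-\bar P\cdot x$ is nondecreasing, because $W\ge0$, and it vanishes for $\sigma\ge3T$. So $\Phi=\Psi$ on these curves. On $Z^0$ we have $\sigma^\pm=P^\pm\cdot x$ and $\dist(\eta^\pm,\DD)=o(r(\tau))$, hence $D^\pm=0$. Thus (ii)--(iv) follow.

\emph{Step 3: the conformal factor.} Let $L=200\kappa$, and let $U^0$ be $\omega(s)(1+\lambda^2)^{-L}$ times a radial cutoff in $v$ which falls from $1$ to $0$ between $\frac12\sqrt q\rho$ and $\sqrt q\rho$. We will take a regularized maximum of $U^+$, $U^-$ and $U^0$.

Each of these functions is $O(Q^{3-2\kappa})$. In its own coordinates, and up to second order, a derivative in $s$ or $\sigma$ increases this bound by a factor at most $Q^5$, and a transversal derivative by a factor at most $Q^{\kappa+4}$. So only terms with two transversal derivatives can fail to be $o(1)$. Among them, $\Delta_\eta J^{-2}=O(|k|^2)=o(1)$. Those involving a derivative of the cutoff in $U^0$ are also $o(1)$, since $\lambda\ge c\sqrt q$ there and $\tau^{-2}q^{-L}=o(1)$. Finally, $\dist(\cdot,\DD)$ is convex and $1$-Lipschitz, and $\Delta\dist^2(\cdot,\DD)\ge2n_0$. Therefore
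\begin{equation}\label{lap}
\Delta U^\pm\le o(1)-\frac{n_0-1}{100\sigma^2}\,\frac{D}{\dist(\eta,\DD)},
\end{equation}
where the quotient is $0$ if $D=0$. Likewise $\Delta U^0\le o(1)$ everywhere if $n_0\ge2L+2$, and where the cutoff equals $1$,
\begin{equation}\label{lap0}
\Delta U^0\le o(1)-\frac{L(2n_0-4L-4)}{s^2(1+\lambda^2)^{L+1}} .
\end{equation}

Next we compare the three functions. By \eqref{fermi},
\begin{equation}\label{compare}
\frac{U^\pm}\omega=3\pm\frac{2u'\cdot(v\mp\gamma)}\omega-\frac{(D^\pm)^2}{200r^2}+o(1+\lambda^2).
\end{equation}
By \eqref{curve} and \eqref{disc}, this is at most $C-c\lambda^2$. On the set $N^+=\{\dist(\eta^+,\DD)\le3\delta r\}$ we have $v=\gamma+z+O(\delta r)$ for some $z\in\DD$. So $u'\cdot v\ge-C\delta\omega$ and $D^-\ge(c-C\delta)r$ there. If $\delta$ is small, \eqref{compare} now shows that on $N^+$ the function $U^+/\omega$ exceeds both $U^-/\omega$ and $U^0/\omega$ by at least some $c_1=c_1(\kappa)>0$. The same holds for $U^-$ on the corresponding set $N^-$. In particular $N^+\cap N^-=\emptyset$.

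Let $M$ be the convolution of the function $\max$ on $\R^3$ with a smooth even probability density supported in $(-c_1/4,c_1/4)^3$. Call an argument of $M$ \emph{active} if it is within $c_1/2$ of the largest one. Then $M\ge\max$, with equality if only one argument is active, and $M$ is locally independent of the inactive arguments. Its first derivatives are nonnegative with sum $1$, and $|D^2M|\le C$. Put
\[
U=\omega\,M(U^+/\omega,\ U^-/\omega,\ U^0/\omega).
\]
Then $0\le U\le C\omega$ and $U\ge U^\pm$. Also $U=U^\pm$ on $N^\pm$, and $U=U^0$ for $\lambda\ge C$.

Where only one argument is active, $\Delta U\le o(1)$. A point where several are active lies outside $N^+\cup N^-$ and has $\lambda\le C$. At such a point $|\nabla(U^j/\omega)|\le C/r$ for each $j$, and $D^\pm\ge\frac23\dist(\eta^\pm,\DD)$. The chain rule, \eqref{lap} and \eqref{lap0} give
\[
\Delta U\le o(1)+(C-cn_0)/s^2 .
\]
We fix $n_0$ so large that $C-cn_0\le0$. Then $\Delta U\le o(1)$ everywhere.

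It remains to cut off along the axis. Using a cutoff in $\dist(\eta^-,\DD)/\delta r$, interpolate between $\sigma^-$ and $\sigma^+$. This gives a function $\hat\sigma=s+o(r(\tau))$ which equals $\sigma^\pm$ where $\dist(\eta^\pm,\DD)\le2\delta r$, and which satisfies $|\nabla\hat\sigma|\le C$ and $|\Delta\hat\sigma|\le Cn/r$. Let $W=\zeta(\hat\sigma)U$ on $Z$, and $W=0$ elsewhere. By the size estimates above, the terms of $\nabla W$ and $\Delta W$ which contain derivatives of $\zeta(\hat\sigma)$ are $o(1)$. This proves (i). Where $\hat\sigma=\sigma^\pm$, \eqref{goal} is immediate from \eqref{eik}. Elsewhere $D^\pm\ge\delta r$, so the last term in the inequality \eqref{eik} absorbs the error $|\zeta(\hat\sigma)-\zeta(\sigma^\pm)|U=o(\omega)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{counter}]
Let $n=10\kappa(n_0+1)$, and split $\R^n$ into $10\kappa$ coordinate subspaces $V_k$ of dimension $n_0+1$, indexed modulo $10\kappa$. Choose unit vectors $e^3_0,e^4_0$ spanning a plane $\Pi$ with $\Pi\cap V_k^\perp=\{0\}$ for all $k$. Put $\xi_0=-e_0^3-e_0^4$. Addition $S^{n-1}\times S^{n-1}\to\R^n$ is a submersion at $(e_0^3,e_0^4)$. So for $\xi$ near $\xi_0$ there are unit vectors $e^i(\xi)$, smooth in $\xi$, with $e^i(\xi_0)=e_0^i$ and
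\begin{equation}\label{balance}
\xi+e^3(\xi)+e^4(\xi)=0 .
\end{equation}
Take $Q_0$ large and set $Q_{k+1}=q_kQ_k$, where a subscript $k$ marks the scales attached to $Q_k$. From now on constants may depend on $n$, and $o(\cdot)$ refers to $Q_0\to\infty$, uniformly in $k$. We have
\begin{equation}\label{scales}
\tilde\theta_k=\theta_{k+1},\qquad\tau_k=q_k^3T_{k+1},\qquad r_k(\tau_k)=q_k^3\rho_{k+1},\qquad\rho_k=o(T_{k+1}),\qquad\rho_k\theta_k=o(\rho_{k+1}^p).
\end{equation}
The last relation is where the choice of $\kappa$ is used.

\emph{Step 1: the Cantor set.} The cube $\mathcal K=\xi_0+[0,Q_0^{-\kappa})^n$ is the box of generation $0$. The children of a box of generation $k$ are obtained by dividing it into $q_k^\kappa$ equal half-open parts in each coordinate direction of $V_k^\perp$. They are labeled in the natural order by vectors in $\{0,\dots,q_k^\kappa-1\}^n\cap V_k^\perp$. Let $j_0(\xi),j_1(\xi),\dots$ be the successive labels of $\xi\in\mathcal K$, and put
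\[
Y(\xi)=\sum_{k\ge0}q_k\rho_{k+1}\,j_k(\xi).
\]
The terms from the $k$-th on contribute at most $C\rho_k/q_k^2$.

Each coordinate is skipped once in $10\kappa$ generations, and $q_k$ is nondecreasing. So a box of generation $k$ has sides at most $Q_k^{-\kappa}(q_kQ_k^{1/(10\kappa)})^\kappa\le Q_k^{1/5-\kappa}$. Its diameter is therefore $o(\theta_{k+1}Q_{k+1}^{-1/2})$.

Each coordinate of $Y$ is a strictly increasing function of the corresponding coordinate of $\xi$. By integrating the nondecreasing inverses of these functions, we obtain a convex $C^1$ function $\Phi^1$ with $\nabla\Phi^1(Y(\xi))=\xi$ and $\nabla\Phi^1\in\overline{\mathcal K}$. For $|z-Y(\xi)|\le\rho_k$, the vector $\nabla\Phi^1(z)$ lies in the closure of the box of generation $k$ containing $\xi$.

\emph{Step 2: the lenses.} Fix $i\in\{3,4\}$. For a box $B$ of generation $k$ with lowest corner $\xi_B$, put $c_B=Y(\xi_B)$ and $e_B=e^i(\xi_B)$, and choose a unit vector $f_B\in V_k\cap e_B^\perp$. Let $B'$ be the parent of $B$. Apply Lemma \ref{lens} with origin $c_B$ and
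\[
Q=Q_k,\qquad(e,f)=(e_B,f_B),\qquad(\bar e,\bar f)=(e_{B'},f_{B'}),\qquad V=V_k\cap e_B^\perp .
\]
For $B=\mathcal K$, take $\bar e=e_{\mathcal K}$ and a unit vector $\bar f_{\mathcal K}\in V_{-1}\cap\bar e^\perp$. We mark the resulting objects with the subscript $B$.

The vector $c_B-c_{B'}$ lies in $V_{k-1}^\perp$, and its projection to $e_{B'}^\perp$ lies in $\DD_{B'}$. So \eqref{scales} gives $Z_B\subset Z^0_{B'}$. Since $e_{B'}$ makes an angle at least $c$ with $V_{k-1}^\perp$, these projections are $cq_{k-1}\rho_k$-separated for different siblings. The tubes $Z_B$ have the much smaller radius $\sqrt{q_k}\rho_k$, so tubes of siblings are disjoint. Hence the $W_B$ have disjoint supports.

A curve from Lemma \ref{lens}(iv) leaves $Z_B$ at a point of $Z_{B'}^0$, in the direction $P^\pm_{B'}$, so it continues as the corresponding curve for $B'$. It meets no sibling's tube: after a further distance $T_k$ it is beyond all of them, and it has moved only $O(\rho_k)$ sideways.

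We must also keep the two families of lenses apart. Let $\mathcal C_1,\mathcal C_3,\mathcal C_4$ be narrow convex cones around $\xi_0,e^3_0,e_0^4$. A lens of family $i$ has $\spt W_B\subset c_B+(\mathcal C_i\setminus\{0\})$, and a curve of family $i$ starting at $y$ stays in $y+\mathcal C_i$. A nonzero difference of points of $Y(\mathcal K)$ makes an angle $o(1)$ with some $V_k^\perp$, and so an angle at least $c$ with $\Pi$. It follows that for $i\ne j$ and $y,y'\in Y(\mathcal K)$, the cones $y+\mathcal C_i$ and $y'+\mathcal C_j$ can meet only at a common vertex.

Let $W$ be the sum of all the $W_B$ from both families. By Lemma \ref{conformal}, $X=(\R^n,d_W,(1+W)dx)$ is an $\RCD(K,n+1)$ space. We write $d=d_W$. Note that $W=0$ on $y+\mathcal C_1$ for every $y\in Y(\mathcal K)$.

\emph{Step 3: the potentials.} Again fix $i\in\{3,4\}$. Let $W_k$ be the sum of the $W_B$ of generation at most $k$, from both families. Summing over the boxes of generation at most $k$, with the lenses of family $i$, put
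\[
\Phi_k^\pm(x)=\bar P^\pm_{\mathcal K}\cdot x+\sum_B\big(\Phi_B^\pm(x)-\bar P_B^\pm\cdot(x-c_B)\big).
\]
By induction, $\Phi_k^\pm$ is $1$-Lipschitz for $d_{W_k}$, and for $B$ of generation $k$,
\begin{equation}\label{affine}
\Phi_k^\pm(x)=a_B+P_B^\pm\cdot(x-c_B)\qquad\text{on }Z_B^0 .
\end{equation}
The constant $a_B$ does not depend on the sign, because $c_B-c_{B'}\perp f_{B'}$. The functions $\Phi_k^\pm$ converge to limits $\Phi^{i,\pm}$ which are $1$-Lipschitz for $d$, and $|\Phi^{i,\pm}-\Phi^\pm_{k-1}|\le C\rho_k\theta_k$.

Let $y=Y(\xi)$, and let $B\ni\xi$ be of generation $k-1$. The Euclidean ball of radius $\rho_k$ about $y$ lies in $Z_B^0$, and $|f_B\cdot(y-c_B)|\le\rho_k$. Letting $k\to\infty$ in \eqref{affine} shows that $\Phi^{i,+}(y)=\Phi^{i,-}(y)$. Put $\Phi^i=\max(\Phi^{i,+},\Phi^{i,-})$. Then \eqref{affine} also gives
\[
|\Phi^i(z)-\Phi^i(y)-e^i(\xi)\cdot(z-y)|\le C\rho_k\theta_k\qquad\text{for }|z-y|\le\rho_k,\ k\ge1 .
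\]
For arbitrary $z$, the left side is at most $C\theta_0(\rho_0+|z-y|)$. By Step 1, $\Phi^1$ satisfies the same estimates with $\xi$ in place of $e^i(\xi)$. Let $\Sigma=\Phi^1+\Phi^3+\Phi^4$. For $Q_0$ large, \eqref{balance} and the last relation in \eqref{scales} imply
\begin{equation}\label{holder}
|\Sigma(z)-\Sigma(y)|\le\frac1{2p}|z-y|^p\qquad(y\in Y(\mathcal K),\ z\in\R^n).
\end{equation}

By Step 2, from $y$ there starts a curve of length $2$ which is calibrated by $\Phi_k^\pm$ for $d_{W_k}$. It has direction $\bar P^\pm_{\mathcal K}$ after leaving $Z_{\mathcal K}$. Let $x_i^\pm(\xi)$ and $\bar x_i^\pm(\xi)$ be subsequential limits of its midpoint and its endpoint as $k\to\infty$. Then
\begin{equation}\label{rays}
d(y,x_i^\pm)=\Phi^i(x_i^\pm)-\Phi^i(y)=1=d(x_i^\pm,\bar x_i^\pm)=\Phi^i(\bar x_i^\pm)-\Phi^i(x_i^\pm),
\end{equation}
and $\pm\bar f_{\mathcal K}\cdot x_i^\pm\ge\theta_0/2$. These conditions are closed, so we may choose points satisfying them which are Borel functions of $\xi$. The ranges of $x_i^+$ and $x_i^-$ are disjoint.

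Suppose that $x=x_i^\pm(\xi)$ and that a point $z$ satisfies $d(z,x)=\Phi^i(x)-\Phi^i(z)=1$. Then $x$ is a midpoint of $\bar x_i^\pm$ and $z$, and also of $\bar x_i^\pm$ and $y$. By non-branching,
\begin{equation}\label{back}
z=Y(\xi).
\end{equation}
In particular, the maps $x_i^\pm$ are injective.

\emph{Step 4: the marginals.} Let $\xi$ be uniformly distributed on $\mathcal K$. Let $\mu_1$ and $\mu_2$ be the laws of
\[
x_1(\xi)=Y(\xi)+|\xi|^{(2-p)/(p-1)}\xi\qquad\text{and}\qquad x_2(\xi)=Y(\xi).
\]
For $i=3,4$, let $\mu_i$ be the average of the laws of $x_i^+(\xi)$ and $x_i^-(\xi)$. Since $Y$ is monotone and $\xi_0\ne0$, we have $(x_1(\xi)-x_1(\xi'))\cdot(\xi-\xi')\ge c|\xi-\xi'|^2$. So $x_1$ has a Lipschitz inverse, and $\mu_1$ has bounded density.

For every $z\in X$, and $\mu_i$-almost every $x_i$, we have
\begin{align*}
\tfrac1pd^p(x_1(\xi),z)&\ge\tfrac1p|\xi|^{p/(p-1)}+\Phi^1(Y(\xi))-\Phi^1(z),\\
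\tfrac1pd^p(x_2,z)&\ge\Sigma(z)-\Sigma(x_2),\\
\tfrac1pd^p(x_i,z)&\ge\tfrac1p-1+\Phi^i(x_i)-\Phi^i(z)\qquad(i=3,4).
\end{align*}
The first line holds because $d$ dominates the Euclidean distance, $|\cdot|^p$ is strictly convex and $\Phi^1$ is convex. It is an equality exactly when $z=Y(\xi)$; here we use that $W=0$ on $Y(\xi)+\mathcal C_1$. The second follows from \eqref{holder}, and is an equality when $z=x_2$. The third holds because $\Phi^i$ is $1$-Lipschitz, and is an equality exactly when $d(x_i,z)=\Phi^i(x_i)-\Phi^i(z)=1$.

When the four inequalities are added, the terms in $z$ cancel. This bounds $c$ from below by a sum of functions of the separate variables. By \eqref{rays}, the bound is attained at $(x_1(\xi),x_2(\xi),x_3^{s}(\xi),x_4^{t}(\xi))$ for all signs $s,t$. So the law of this tuple solves \eqref{K} whenever $(s,t)$ is independent of $\xi$ and each of $s,t$ is uniformly distributed. Varying the correlation of $s$ and $t$ gives infinitely many solutions.

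Suppose that some solution of \eqref{K} is induced by a map $(F_2,F_3,F_4)$. Then all four inequalities are equalities almost everywhere, with $z$ a barycenter. By \eqref{back}, $F_3(x_1(\xi))\in\{x_3^+(\xi),x_3^-(\xi)\}$ for almost every $\xi$. Let $S$ be a set of positive probability on which one of the signs, say $+$, is chosen. Then $F_3$ sends mass $\mathbb P(S)$ to $x_3^+(S)$, whereas $\mu_3(x_3^+(S))=\frac12\mathbb P(S)$. This is a contradiction. Since $\mu_1$ has no atoms, \eqref{M} and \eqref{K} have the same infimum \cite{Pr}. Hence \eqref{M} has no solution.

For $m>4$, take $\mu_i=\mu_2$ and $x_i(\xi)=Y(\xi)$ for $i>4$, and add the inequalities $d^p(x_i,z)\ge0$.
\end{proof}

\end{document}
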